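\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ULC}[1]{{\bf ULC}(#1)}
\newcommand{\ep}{{\mathbb E}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\T}{{\bf T}}
\newcommand{\U}{{\bf U}}
\newcommand{\tv}{d_{\rm TV}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp linear stability in the maximum entropy property of the Poisson distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
Johnson showed that an ultra log-concave distribution has no more entropy than
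the Poisson distribution with the same mean. We prove that the entropy gap is at
least the relative entropy plus $(\log 2)/2$ times the total variation distance,
and that this constant is optimal. We then prove that the gap controls total
variation linearly in every dimension $d$. The best constant is
$2d/\log 2+O(1)$, and we find its order for each mean vector. It is bounded
independently of $d$ when the means are bounded away from zero.
\end{abstract}

\section{Stability of maximum entropy distributions}
Once we know that a random variable $Z$ maximises entropy in some class, we can
ask how close to $Z$ a member $X$ of the class must be if its entropy is nearly
maximal. A first answer comes from the Gibbs inequality. If $Z$ has density or
mass function $p_Z$, and $\Lambda(X)=-\ep\log p_Z(X)$, then
\begin{equation} \label{eq:gibbs}
H(Z)-H(X)=D(X\|Z)+\big(\Lambda(Z)-\Lambda(X)\big).
\end{equation}
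In the classical problems, moment constraints force the last term to vanish,
and Pinsker's inequality bounds the gap below by $2\tv(X,Z)^2$, where
$\tv(X,Z)=\sup_A|\pr(X\in A)-\pr(Z\in A)|$. When the class is defined by a
shape constraint, the last term can be the dominant one.

\begin{example}
Let $Z\sim N(0,1)$ and $X\sim N(0,\sigma^2)$ with $\sigma<1$, so that the
density of $X$ relative to $Z$ is log-concave. As $\sigma\to1$, both
$H(Z)-H(X)=-\log\sigma$ and $\tv(X,Z)$ have order $1-\sigma$, whereas $D(X\|Z)$
has order $(1-\sigma)^2$.
\end{example}

We study this effect for the Poisson variable $Z_\lambda$, with mean $\lambda$
and mass function $\Pi_\lambda$. Harremo\"es \cite{harremoes} showed that
$H(Z_\lambda)$ is the supremum of the entropy over Bernoulli sums with mean
$\lambda$. Johnson extended this to the ultra log-concave variables, whose
definition is recalled in Section \ref{sec:main}.

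\begin{theorem}[\cite{johnson}, Theorem 2.5] \label{thm:johnson}
If $X$ is ultra log-concave with mean $\lambda$, then $H(X)\le H(Z_\lambda)$,
and the inequality is strict unless $X\sim Z_\lambda$.
\end{theorem}

Yu \cite[Lemma 4]{yu} observed that it is enough for $Z_\lambda$ to dominate
$X$ in the convex order, and Daly \cite{daly} deduced this domination from an
ordering condition on the size-biased version of $X$. Recently Chen and Wang
treated random vectors. For a vector $\lambda$, we write $Z_\lambda$ for a
vector of independent Poisson variables with means $\lambda_i$.

\begin{theorem}[\cite{chenwang}, Theorem 5.3] \label{thm:cw}
If $X$ is an ultra log-concave random vector in $\Z_+^d$, with mean $\lambda$
and downward closed support, then $H(Z_\lambda)-H(X)\ge D(X\|Z_\lambda)$.
\end{theorem}

All these proofs show that the last term of (\ref{eq:gibbs}) is non-negative,
and so they bound $\tv(X,Z_\lambda)$ by the square root of the entropy gap.
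(Bounds in the opposite direction are given by Sason \cite{sason}.) In this
paper we remove the square root, in every dimension, and determine how the
constant depends on $d$ and $\lambda$.

\section{Ultra log-concavity and main theorems} \label{sec:main}
A random variable $X$ on $\Z_+$ with mass function $P$ is ultra log-concave if
its support is an interval and
\begin{equation} \label{eq:ulc}
xP(x)^2\ge(x+1)P(x+1)P(x-1)\quad\mbox{for all $x\ge1$.}
\end{equation}
If $X$ has mean $\lambda$, this implies that
\begin{equation} \label{eq:W}
W(x):=\sum_{y=0}^x\big((y+1)P(y+1)-\lambda P(y)\big)\ge0
\quad\mbox{for all $x\ge0$.}
\end{equation}
Indeed $(y+1)P(y+1)/P(y)$ decreases on the support, so the summands are first
non-negative and then non-positive, and their total is zero. Condition
(\ref{eq:W}) is the one used by Daly \cite{daly}: it says that the size-biased
version of $X$ is stochastically smaller than $X+1$. It also holds for sums of
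negatively related indicators.

\begin{theorem} \label{thm:one}
Suppose that $X$ has mean $\lambda>0$ and is ultra log-concave, or more
generally satisfies (\ref{eq:W}). Then
$$ H(Z_\lambda)-H(X)\ \ge\ D(X\|Z_\lambda)+c(\lambda)\,\tv(X,Z_\lambda), $$
where
$$ c(\lambda)=\frac12\,\ep\left[Z_\lambda\log\Big(1+\frac1{Z_\lambda}\Big)
\,\Big|\,Z_\lambda\ge1\right]\ \ge\ \frac{\log2}{2}. $$
\end{theorem}

In particular, the total variation distance is at most twice the entropy gap
measured in bits. In higher dimensions we define the class through the
generating function, as in Gurvits \cite{gurvits}.

\begin{definition} \label{def:ulc}
For $\lambda\in(0,\infty)^d$, let $\ULC{\lambda}$ be the class of random
vectors $X$ in $\Z_+^d$ with mean $\lambda$ such that, writing
$G(z)=\ep\prod_iz_i^{X_i}$, each derivative $\partial^xG$ with $x\in\Z_+^d$ is
either identically zero or log-concave on $(0,1)^d$.
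\end{definition}

For $d=1$ this is the class described above. For general $d$ it contains the
ultra log-concave vectors of \cite{chenwang}, which are characterised there by
strong log-concavity of $G$. It also contains the laws with stable or
Lorentzian generating polynomials \cite{bh}, such as sums of independent
categorical vectors. We make no assumption on the support. Our main result is
the following.

\begin{theorem} \label{thm:main}
There is an absolute constant $C$ such that, for all $d\ge1$, all
$\lambda\in(0,\infty)^d$, all $X\in\ULC{\lambda}$ and all $0<\eps\le1$,
$$ \tv(X,Z_\lambda)\ \le\
\left(\frac{2}{\log2}\,\#\{i:\lambda_i<\eps\}+\frac C\eps\right)
\big(H(Z_\lambda)-H(X)\big). $$
\end{theorem}

To describe how sharp this is, let $K(\lambda)$ be the smallest constant for
which $\tv(X,Z_\lambda)\le K(\lambda)(H(Z_\lambda)-H(X))$ throughout
$\ULC{\lambda}$. Let $k(\lambda)$ be the largest number of coordinates whose
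means add up to at most 1.

\begin{theorem} \label{thm:sharp}
There is an absolute constant $C$ such that:
\begin{enumerate}
\item For $d=1$, $\sup_\lambda K(\lambda)=2/\log2$.
\item For every $d$, $\ 2d/\log2\le\sup_\lambda K(\lambda)\le2d/\log2+C$.
\item For every $d$ and $\lambda$,
$\ (1+k(\lambda))/(2e)\le K(\lambda)\le C(1+k(\lambda))$.
\end{enumerate}
\end{theorem}

The lower bounds come from laws arbitrarily close to $\Pi_\lambda$, so for no
$\lambda$ can the entropy gap be replaced by a higher power of it. Two
questions remain open for $d\ge2$: whether $C$ can be taken to be zero in
Part 2, and whether $D(X\|Z_\lambda)$ can be subtracted from the gap in Theorem
\ref{thm:main}, as it can in Theorem \ref{thm:one}.

\begin{remark}
Convex ordering gives the maximum entropy property, but it does not give linear
stability. For $j\ge1$ and small $\eta>0$, the law
$\Pi_\lambda-\eta(\delta_{j-1}-2\delta_j+\delta_{j+1})$ lies below
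$\Pi_\lambda$ in the convex order. Its distance from $\Pi_\lambda$ is $2\eta$,
while its entropy gap is $\eta\log(1+1/j)+O(\eta^2)$.
\end{remark}

Theorem \ref{thm:one} is proved in Section \ref{sec:one} by Stein's method.
Under (\ref{eq:W}), that method is known to bound the distance by a multiple of
$\lambda-{\rm Var}\,X=\sum_xW(x)$; see \cite{bhj,dlu}. The last term of
(\ref{eq:gibbs}) gives $W(x)$ a weight which tends to zero as $x\to\infty$, so
we need a non-uniform estimate. For $d\ge2$ there is a further obstacle: the
Stein factors contain a logarithm \cite{barbour}, which cannot be removed from
them \cite{rollin}. Roos \cite{roos} avoided this logarithm for sums of
independent categorical vectors. We avoid it in Section \ref{sec:high} by
differentiating twice along the semigroup of \cite{johnson}, using the
martingales of Section \ref{sec:props}. Theorem \ref{thm:sharp} is proved in
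Section \ref{sec:sharp}.

Logarithms are natural, $\gamma=2/\log2$, and $C$ denotes an absolute constant
which may change from line to line. For $Z=Z_\lambda$, Equation
(\ref{eq:gibbs}) becomes
\begin{equation} \label{eq:gap}
H(Z_\lambda)-H(X)=D(X\|Z_\lambda)+\sum_{i=1}^dL_i,\qquad
L_i=\ep\log Z_{\lambda_i}!-\ep\log X_i!.
\end{equation}

\section{Properties of $\ULC{\lambda}$ and the thinning process}
\label{sec:props}
The thinning $\T_\alpha x$ of $x\in\Z_+^d$ has independent
Binomial$(x_i,\alpha)$ coordinates, and as in \cite{johnson} we put
$\U_\alpha x=\T_\alpha x+Z_{(1-\alpha)\lambda}$. In such sums the Poisson term
is independent of everything else. We write $\Delta_if(x)=f(x+e_i)-f(x)$, with
adjoint $\Delta_i^*p(x)=p(x-e_i)-p(x)$. For $f$ of polynomial growth,
\begin{equation} \label{eq:der}
\frac{\partial}{\partial\alpha}\ep f(\T_\alpha x)
=\sum_jx_j\,\ep\,\Delta_jf(\T_\alpha(x-e_j)),\qquad
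\frac{\partial}{\partial\theta_j}\ep f(Z_\theta)=\ep\,\Delta_jf(Z_\theta).
\end{equation}

\begin{lemma} \label{lem:marg}
If $X\in\ULC{\lambda}$, then $X$ has finite moments of all orders, and each
coordinate of $X$ satisfies (\ref{eq:W}).
\end{lemma}
\begin{proof}
A concave function on $(0,1)^d$ is bounded above, so the factorial moments
$\partial^xG(1,\ldots,1)$ are finite. Let $G_i$ be the generating function of
$X_i$. Letting the other variables tend to 1 shows that each $G_i^{(n)}$ is
zero or log-concave on $(0,1)$. Hence
$G_i^{(n+1)}(0)^2\ge G_i^{(n)}(0)G_i^{(n+2)}(0)$, which is (\ref{eq:ulc}). If
$G_i^{(n)}(0)>0=G_i^{(n+1)}(0)$, then $\log G_i^{(n)}$ is concave and
non-decreasing with zero slope at 0, so it is constant. Thus the support of
$X_i$ is an interval.
\end{proof}

For the rest of this section fix $X\in\ULC{\lambda}$. Regard $X$ as a
collection of particles of $d$ types, and give them independent arrival times,
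uniform on $[0,1]$. Let $X(t)\sim\T_tX$ count those which have arrived by time
$t$, and let $({\cal F}_t)$ be the filtration of this process. This is the
Poisson--F\"ollmer process of Klartag and Lehec \cite{kl}, which Chen and Wang
\cite{chenwang} also use for ultra log-concave vectors.

We always write $\tau=1-t$. For $0\le t<1$ and $\partial^xG\not\equiv0$, define
$$ r_i(t,x)=\frac{\partial^{x+e_i}G}{\partial^xG}(\tau,\ldots,\tau),\qquad
b_{ij}(t,x)=\frac{\partial^{x+e_i+e_j}G}{\partial^xG}(\tau,\ldots,\tau), $$
$$ s_i=r_i-\lambda_i,\qquad M_{ij}=r_ir_j-b_{ij},\qquad
N_i=M_{ii}-s_i^2=2\lambda_ir_i-\lambda_i^2-b_{ii}. $$
Inside expectations these are evaluated at $(t,X(t))$. If $r_j=0$ then the
$j$th row and column of $M$ vanish, and all terms below which have $r_j$ as a
factor or a denominator are read as zero.

\begin{lemma} \label{lem:proc} For $0<t<1$:
\begin{enumerate}
\item The process $X(t)$ jumps by $e_j$ at rate $r_j$. The processes
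$r_i(t,X(t))$ and $b_{ii}(t,X(t))$ are martingales, and the first starts at
$\lambda_i$.
\item For bounded $h$,
$\ \ep[X_j(t)h(X(t)-e_j)]=t\,\ep[r_jh(X(t))]$.
\item The matrix $M$ is positive semidefinite, $r_j\Delta_jr_i=-M_{ij}$, and
$r_i(t,x+e_j)\le2r_i(t,x)$ whenever $r_j(t,x)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expanding the binomial probabilities gives
$$ \ep\big[z^{X-x};\,X(t)=x\big]=\frac{t^{|x|}}{x!}\,\partial^xG(\tau z). $$
Taking $z=(1,\ldots,1)$ gives the law of $X(t)$, and Part 2 follows. The same
formula shows that $R=X-X(t)$ satisfies $\ep[R_i|{\cal F}_t]=\tau r_i$ and
$\ep[R_i(R_i-1)|{\cal F}_t]=\tau^2b_{ii}$. Part 1 follows because the remaining
particles arrive independently and uniformly on $(t,1)$.

For Part 3, $-M$ is the Hessian of $\log\partial^xG$, and
$r_j(t,x)r_i(t,x+e_j)=b_{ij}(t,x)$. Finally
$|M_{ij}|\le(M_{ii}M_{jj})^{1/2}\le r_ir_j$, so that $|\Delta_jr_i|\le r_i$.
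\end{proof}

Let $\phi_i(y)=y\log(y/\lambda_i)-y+\lambda_i$. By scaling, for all $y\ge0$,
\begin{equation} \label{eq:phi}
\big(\min(y-\lambda_i,3\lambda_i)\big)^2\le C\lambda_i\phi_i(y),\qquad
y\,\I(y\ge2\lambda_i)\le C\phi_i(y).
\end{equation}
Our error terms will be expressed through
$$ \phi=\sum_i\phi_i(r_i),\qquad \Xi_j=\sum_i\frac{M_{ij}^2}{r_ir_j},\qquad
\Xi=\sum_j\Xi_j,\qquad D_i=\int_0^1\ep\,\phi_i(r_i)\,dt. $$
The first bound in the next lemma is the usual entropy formula for this
process.

\begin{lemma} \label{lem:ent}
We have $\sum_iD_i\le D(X\|Z_\lambda)$ and
$\int_0^1\tau\,\ep\,\Xi\,dt\le4D(X\|Z_\lambda)$.
\end{lemma}
\begin{proof}
Since $\tau r_i\le\ep[X_i|{\cal F}_t]$, all moments of $r_i$ are bounded on
compact subintervals of $[0,1)$. Together with Part 3 of Lemma \ref{lem:proc},
this justifies both uses of Dynkin's formula below.

The ratio $\rho_t(x)=\pr(X(t)=x)/\Pi_{t\lambda}(x)$ satisfies
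$\partial_t\log\rho_t=\sum_j(\lambda_j-r_j)$ and
$\Delta_j\log\rho_t=\log(r_j/\lambda_j)$. Hence
$D(X(t)\|Z_{t\lambda})=\ep\log\rho_t(X(t))$ has derivative $\ep\,\phi$. It
vanishes at $t=0$, and is at most $D(X\|Z_\lambda)$ by data processing. This
proves the first bound.

Next, $\partial_tr_i=\sum_jM_{ij}=-\sum_jr_j\Delta_jr_i$, and
$\phi_i''\ge1/(2r_i)$ on $(0,2r_i]$. Therefore
$$ \frac{d}{dt}\ep\,\phi=\ep\sum_{i,j}r_j\big(\phi_i(r_i+\Delta_jr_i)
-\phi_i(r_i)-\phi_i'(r_i)\Delta_jr_i\big)\ge\frac14\,\ep\,\Xi. $$
Integrating twice gives the second bound.
\end{proof}

\begin{lemma} \label{lem:stop}
For $0<t<1$ and any random variable $\omega$ with values in $[0,1]$,
$$ \ep\big[M_{ii}\I(r_i\le2\lambda_i)\,\omega\big]\le\ep[N_i\omega]
+C\lambda_i\,\ep\,\phi_i(r_i). $$
\end{lemma}
\begin{proof}
By the definition of $N_i$,
$$ M_{ii}\I(r_i\le2\lambda_i)-N_i\le
s_i^2\I(r_i\le2\lambda_i)+b_{ii}\I(r_i>2\lambda_i). $$
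The first term is controlled by (\ref{eq:phi}). For the second, let $\sigma$ be
the first time at which $r_i\ge2\lambda_i$. A jump at most doubles $r_i$, so at
time $\sigma$ we have $b_{ii}\le r_i^2\le16\lambda_i^2$. Optional stopping for
the martingale $b_{ii}$ gives
$$ \ep[b_{ii}\I(r_i>2\lambda_i)]\le\ep[b_{ii}\I(\sigma\le t)]
\le16\lambda_i^2\,\pr(\sigma\le t). $$
Optional stopping for the submartingale $\phi_i(r_i)$, with (\ref{eq:phi}),
gives $\lambda_i\pr(\sigma\le t)\le C\,\ep\,\phi_i(r_i)$.
\end{proof}

\section{Stability result in one dimension} \label{sec:one}
In this section $d=1$ and $X$ satisfies (\ref{eq:W}). Following the generator
approach of Barbour \cite{barbour}, for $f$ with bounded second differences we
define
$$ {\cal R}f(x)=\int_0^1\alpha\,\ep\,\Delta^2f(\U_\alpha x)\,d\alpha. $$

\begin{lemma} \label{lem:rep}
For such $f$, $\ \ep f(Z_\lambda)-\ep f(X)=\sum_xW(x){\cal R}f(x)$.
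\end{lemma}
\begin{proof}
Let $\widetilde X$ have mass function $(x+1)P(x+1)/\lambda$. Then
$W(x)=\lambda(\pr(X>x)-\pr(\widetilde X>x))$, so $\ep\widetilde X\le\lambda$,
$X$ has finite variance, and $W$ is summable. For $g$ with bounded differences,
summation by parts gives
\begin{equation} \label{eq:parts}
\ep[\lambda g(X)-Xg(X-1)]=\sum_xW(x)\Delta g(x).
\end{equation}
Take $g(x)=\ep\,\Delta f(\U_\alpha x)$, for which
$\Delta g(x)=\alpha\,\ep\,\Delta^2f(\U_\alpha x)$. By (\ref{eq:der}) the left
side is $-\partial_\alpha\ep f(\U_\alpha X)$, and we integrate over $\alpha$.
\end{proof}

The next estimate is contained in the proof of the bound of Barbour and
Eagleson \cite{be}; see also \cite[Lemma 1.1.1]{bhj}. Write
$V_x=1+\max(x,Z_\lambda)$.

\begin{lemma} \label{lem:stein}
If $0\le f\le1$, then $|{\cal R}f(x)|\le\ep[1/V_x]$.
\end{lemma}
\begin{proof}
Let $f_j$ be the indicator of $\{j\}$ and
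$g_j(x)=\int_0^1\ep\,\Delta f_j(\U_\alpha x)\,d\alpha$, so that
${\cal R}f_j=\Delta g_j$. By (\ref{eq:der}),
$xg_j(x-1)-\lambda g_j(x)=f_j(x)-\Pi_\lambda(j)$. Multiplying by
$\Pi_\lambda(x)$ and summing,
$$ g_j(x)=\frac{\Pi_\lambda(j)}{\lambda\Pi_\lambda(x)}
\big(\pr(Z_\lambda\le x)-\I(j\le x)\big). $$
Now $\pr(Z_\lambda\le x)/\Pi_\lambda(x)$ increases in $x$ and
$\pr(Z_\lambda>x)/\Pi_\lambda(x)$ decreases. Hence ${\cal R}f_j(x)\ge0$ unless
$j=x+1$. Since $\sum_j{\cal R}f_j(x)=0$, we deduce that
\[ |{\cal R}f(x)|\le-{\cal R}f_{x+1}(x)
=\frac{\pr(Z_\lambda\le x)}{x+1}+\frac{\pr(Z_\lambda>x+1)}{\lambda}
=\ep[1/V_x]. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Lemma \ref{lem:rep} with $f(x)=\log x!$ gives
\begin{equation} \label{eq:L}
L_1=\sum_xW(x)\ell(x),\qquad
\ell(x)=\int_0^1\alpha\,\ep\log\Big(1+\frac1{1+\U_\alpha x}\Big)d\alpha.
\end{equation}
We can realise $\U_\alpha x$ as $\T_\alpha x+\T_{1-\alpha}Z_\lambda$. Its
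conditional mean given $Z_\lambda$ is then at most $\max(x,Z_\lambda)$. The
function $\log(1+1/(1+y))$ is convex and decreasing, so Jensen's inequality
gives $\ell(x)\ge\frac12\ep\log(1+1/V_x)$.

The ratio $\ep\log(1+1/V_x)/\ep[1/V_x]$ is the average of the increasing
function $v\log(1+1/v)$ with weights $\pr(V_x=v)/v$. For $x=0$ the weights are
$\Pi_\lambda(v)/\lambda$, $v\ge1$, so the average is $2c(\lambda)$, which is at
least $\log2$. Passing to a general $x$ moves the weights at $v\le x$ up to
$x+1$, and then reduces the weight at this lowest point. Neither step lowers
the average. Thus $\ell(x)\ge c(\lambda)\ep[1/V_x]$.

By Lemmas \ref{lem:rep} and \ref{lem:stein},
$\tv(X,Z_\lambda)\le\sum_xW(x)\ep[1/V_x]\le L_1/c(\lambda)$, and the result
follows from (\ref{eq:gap}).
\end{proof}

We record three further bounds on $\ell$ for later use. Since
$\log(1+u)\ge u\log2$ on $[0,1]$, we have
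$\gamma\ell(x)\ge2\int_0^1\alpha\,\ep[1/(1+\U_\alpha x)]\,d\alpha$. Hence
\begin{equation} \label{eq:ell}
\gamma\ell(x)\ge\frac1{1+\lambda+x},\qquad
\gamma\ell(x)\ge\frac{2e^{-\lambda}}{x+2},\qquad
\gamma\ell(0)\ge1-\frac\lambda6.
\end{equation}
The first is Jensen's inequality. For the second, restrict to the event that
the Poisson term is zero, and use
$\alpha\,\ep[1/(1+\T_\alpha x)]=(1-(1-\alpha)^{x+1})/(x+1)$. The third uses
$1/(1+y)\ge1-y/2$ on $\Z_+$.

\section{Stability result in higher dimensions} \label{sec:high}
Fix $X\in\ULC{\lambda}$ and a function $f$ with $|f|\le1/2$ such that
$\tv(X,Z_\lambda)=\ep f(X)-\ep f(Z_\lambda)$. Put
$F(\alpha)=\ep f(X(\alpha)+Z_{(1-\alpha)\lambda})$. For $0\le\alpha\le t<1$
define
$$ Y_\alpha(x)=\T_{\alpha/t}x+Z_{(1-\alpha)\lambda},\quad
g_i^\alpha(x)=\ep\,\Delta_if(Y_\alpha(x)),\quad
Q_{ij}^\alpha(x)=\ep\,\Delta_i\Delta_jf(Y_\alpha(x)). $$
By Lemma \ref{lem:proc} and (\ref{eq:der}),
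$F'(\alpha)=\sum_i\ep[s_i(\alpha,X(\alpha))
\Delta_if(X(\alpha)+Z_{(1-\alpha)\lambda})]$, which is bounded. Each $s_i$ is a
martingale, and given $X(t)$ the law of $X(\alpha)$ is that of
$\T_{\alpha/t}X(t)$. We may therefore evaluate this derivative at the later
time $t$:
\begin{equation} \label{eq:F1}
F'(\alpha)=\ep\big[s(t,X(t))\cdot g^\alpha(X(t))\big].
\end{equation}
Two changes of variable give
\begin{equation} \label{eq:F2}
\tv(X,Z_\lambda)=F(1)-F(0)
=4\int_{1/2}^1\big(F'(2t-1)-F'((4t-3)_+)\big)dt.
\end{equation}
Let $I_t=[(4t-3)_+,2t-1]$. This interval has length at most $2\tau$, and on it
$1-\alpha\ge2\tau$, that is, $t\ge(1+\alpha)/2$. For fixed $0<\alpha<1$,
\begin{equation} \label{eq:len}
4\int_{1/2}^1\I(\alpha\in I_t)\,dt=1-\alpha.
\end{equation}

The proof has three steps. Proposition \ref{prop:red} reduces the integrand of
(\ref{eq:F2}) to a term which is linear in $M$, with errors controlled by the
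relative entropy. Lemma \ref{lem:smooth} bounds this term using only the
diagonal of $M$. Lemmas \ref{lem:stop} and \ref{lem:lin} then compare the
diagonal with the $L_i$.

\begin{proposition} \label{prop:red}
For $1/2<t<1$ there are sets
$A=A(t,x)\subseteq\{i:r_i(t,x)\le2\lambda_i\}$ such that
$$ \big|F'(2t-1)-F'((4t-3)_+)\big|\le C\,\ep[\phi+\tau\Xi]
+\int_{I_t}\ep\Big|\sum_{i,j\in A}M_{ij}Q_{ij}^\alpha(X(t))\Big|\,d\alpha. $$
\end{proposition}
\begin{proof}
{\it Poisson smoothing.} For a vector $v$ put $\|v\|^2=\sum_iv_i^2/\lambda_i$
and
$$ [v]=\Big\|\sum_iv_i\Delta_i^*\Pi_{\tau\lambda}\Big\|_1
=\ep\Big|\sum_iv_i\zeta_i\Big|, $$
where the $\zeta_i=Z_{\tau\lambda_i}/(\tau\lambda_i)-1$ are independent and
centred, with variances $1/(\tau\lambda_i)$. Thus $[v]\le2\sum_i|v_i|$ and
$[v]\le\tau^{-1/2}\|v\|$. Let $Q=\int_{I_t}Q^\alpha d\alpha$. For
$\alpha\in I_t$, the vector $Y_\alpha(x)$ contains two independent copies of
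$Z_{\tau\lambda}$ as summands. Hence, for vectors $u,v$ and any matrix $B$,
\begin{equation} \label{eq:pois}
|v\cdot g^\alpha|\le\frac{[v]}2,\qquad
\Big|\sum_{i,j}v_iu_jQ_{ij}\Big|\le\tau[v][u],\qquad
\Big|\sum_{i,j}B_{ij}Q_{ij}\Big|^2\le
\sum_{i,j}\frac{B_{ij}^2}{\lambda_i\lambda_j}.
\end{equation}
For the last bound, note that
$|\sum B_{ij}Q_{ij}|\le\tau\,\ep|\sum B_{ij}\zeta_i\zeta_j'|$, with $\zeta'$ an
independent copy of $\zeta$, and use the Cauchy--Schwarz inequality.

{\it Truncation.} Let $\hat s_i=\min(s_i,3\lambda_i)$, and let $w$ be the
radial projection of $\hat s$ onto the ball $\{\tau\|v\|^2\le1\}$. By
(\ref{eq:phi}), $\|\hat s\|^2\le C\phi$ and $[s-\hat s]\le C\phi$. Also
$[\hat s-w]\le\tau^{-1/2}\|\hat s\|\,\I(\tau\|\hat s\|^2>1)\le\|\hat s\|^2$.
Therefore
\begin{equation} \label{eq:w}
[s-w]\le C\phi,\qquad [w]\le\frac1\tau,\qquad
\tau[w][s]\le\|w\|^2+[s-w]\le C\phi.
\end{equation}
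So replacing $s$ by $w$ in (\ref{eq:F1}), at both endpoints of $I_t$, costs at
most $C\,\ep\,\phi$. By (\ref{eq:der}), the increment of $g_i^\alpha(x)$ across
$I_t$ is $\sum_j\big((x_j/t)Q_{ij}(x-e_j)-\lambda_jQ_{ij}(x)\big)$. By Part 2
of Lemma \ref{lem:proc}, the increment of $\ep[w\cdot g^\alpha]$ is then
$$ \ep\sum_{i,j}(B_{ij}+w_is_j)Q_{ij},\qquad\mbox{where }
B_{ij}=r_j\Delta_jw_i. $$
The terms $w_is_j$ contribute at most $C\,\ep\,\phi$, by (\ref{eq:pois}) and
(\ref{eq:w}). It remains to find, for each $x$, a set $A$ with
\begin{equation} \label{eq:claim}
\Big|\sum_{i,j}B_{ij}Q_{ij}+\sum_{i,j\in A}M_{ij}Q_{ij}\Big|
\le C(\phi+\tau\Xi).
\end{equation}

{\it Proof of (\ref{eq:claim}).} We first note that
$(\Delta_j\hat s_i)^2/\lambda_i\le8(\Delta_jr_i)^2/r_i$. This is clear if
$r_i\le8\lambda_i$. If $r_i>8\lambda_i$, the left side vanishes unless
$r_i(t,x+e_j)<4\lambda_i$. In that case it is at most $16\lambda_i$, while the
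right side is at least $2r_i$. Since the projection is a contraction, summing
over $i$ gives
\begin{equation} \label{eq:lip}
\|\Delta_jw\|^2\le\|\Delta_j\hat s\|^2\le8\,\Xi_j/r_j.
\end{equation}
Let $J$ be the set of $j$ such that $r_j>2\lambda_j$ or $32\tau\Xi_j>r_j$. By
(\ref{eq:phi}),
\begin{equation} \label{eq:J}
\sum_{j\in J}r_j\le C(\phi+\tau\Xi).
\end{equation}
By (\ref{eq:pois}) and (\ref{eq:w}), column $j$ of $B$ contributes at most
$\tau r_j[\Delta_jw][e_j]\le4r_j$. So by (\ref{eq:J}) we may discard the
columns in $J$. There are now two cases.

If $\tau\|\hat s\|^2>1/4$, then $1/\tau\le C\phi$, and we take $A$ to be empty.
By (\ref{eq:pois}) and (\ref{eq:lip}), the columns outside $J$ contribute at
most
$$ \Big(\sum_{j\notin J}\frac{8r_j\Xi_j}{\lambda_j}\Big)^{1/2}
\le4\,\Xi^{1/2}\le2\Big(\tau\Xi+\frac1\tau\Big), $$
which proves (\ref{eq:claim}).

If $\tau\|\hat s\|^2\le1/4$, we take $A$ to be the complement of $J$. For
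$j\in A$, (\ref{eq:lip}) gives $\tau\|\Delta_j\hat s\|^2\le1/4$, so $w=\hat s$
at both $x$ and $x+e_j$. Hence $|B_{ij}|\le|M_{ij}|$ for every $i$. If $i\in A$
as well, then $r_i(t,x+e_j)\le2r_i\le4\lambda_i$, so no truncation occurs and
$B_{ij}=-M_{ij}$. For a row $i\in J$, (\ref{eq:pois}) gives
$$ \Big|\sum_{j\in A}B_{ij}Q_{ij}\Big|
\le2\Big(\tau\sum_{j\in A}\frac{M_{ij}^2}{\lambda_j}\Big)^{1/2}
\le2(2\tau r_i\Xi_i)^{1/2}\le2(r_i+\tau\Xi_i). $$
Summing over $i\in J$ and using (\ref{eq:J}) again proves (\ref{eq:claim}).
\end{proof}

Next we use the smoothing which comes from thinning. As in the Bernoulli part
decomposition of McDonald \cite{mcdonald}, we extract fair coin tosses from
$Y_\alpha(x)$. Fix a set $S$ of coordinates, which will be those with small
means. Put $q=q(\alpha)=\min(2\alpha,1-\alpha)$, and for $x\in\Z_+$ define
\begin{equation} \label{eq:omega}
\omega_i^\alpha(x)=\ep\,\frac1{1+\T_{u/t}x+Z_y},\qquad
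(u,y)=\begin{cases}(q,\ 2(1-\alpha)\lambda_i)&\mbox{if $i\in S$,}\\
(q/(1+\lambda_i),\ 0)&\mbox{if $i\notin S$.}\end{cases}
\end{equation}

\begin{lemma} \label{lem:smooth}
Let $\alpha\in I_t$ and $m>0$. For any positive semidefinite matrix $\Sigma$,
$$ \Big|\sum_{i,j}\Sigma_{ij}Q_{ij}^\alpha(x)\Big|\le(|S|+m+1)
\left(2\sum_{i\in S}\Sigma_{ii}\,\omega_i^\alpha(x_i)
+\frac8m\sum_{i\notin S}
\frac{\Sigma_{ii}\,\omega_i^\alpha(x_i)}{(1-\alpha)\lambda_i}\right). $$
\end{lemma}
\begin{proof}
It is enough to consider $\Sigma_{ij}=v_iv_j$. Since $t\ge(1+\alpha)/2$, we
have $q/t\le2\min(\alpha/t,1-\alpha/t)$. So a Bernoulli$(\alpha/t)$ variable is
a mixture of a fair coin, with weight $q/t$, and the constants 0 and 1. For
$i\in S$ we also write $Z_{\theta_i}$ as $\T_{1/2}Z_{2\theta_i}$, where
$\theta_i=(1-\alpha)\lambda_i$. Let $\beta_n$ be the Binomial$(n,1/2)$ mass
function. Then the law of $Y_\alpha(x)$ is a mixture of translates of product
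measures $\nu=\bigotimes_i\nu_i$, where
$$ \begin{array}{lll}
\nu_i=\beta_{n_i},&n_i\sim\T_{q/t}x_i+Z_{2\theta_i},&\mbox{for $i\in S$,}\\
\nu_i=\beta_{n_i}*\Pi_{\theta_i},&n_i\sim\T_{q/t}x_i,&\mbox{for $i\notin S$.}
\end{array} $$
We bound $\frac12\|(\sum_iv_i\Delta_i^*)^2\nu\|_1$ for fixed $(n_i)$.

For the coordinates in $S$, the identity
$\Delta^*\beta_n(z)=2\beta_{n+1}(z)(2z-n-1)/(n+1)$ gives
$\|\Delta^*\beta_{n_i}\|_1\le a_i:=2/\sqrt{n_i+1}$. Writing
$\beta_n=\beta_{\lfloor n/2\rfloor}*\beta_{\lceil n/2\rceil}$, we also get
$\|(\Delta^*)^2\beta_{n_i}\|_1\le2a_i^2$.

For the other coordinates, let $B\sim\beta_n$ and $Z\sim\Pi_\theta$ be
independent, and put
$$ \xi=2c(2B-n)+\big(1-2c(n-B)\big)(Z/\theta-1),\qquad c=\frac1{1+\theta+n}. $$
The identities $\ep[(n-B)h(B+1)]=\ep[Bh(B)]$ and
$\theta\,\ep h(Z+1)=\ep[Zh(Z)]$ show that
$\ep\,\Delta h(B+Z)=\ep[\xi h(B+Z)]$ for bounded $h$. Moreover $\ep\,\xi=0$ and
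$$ \ep\,\xi^2=4c^2n+\frac{(1-cn)^2+c^2n}{\theta}
\le\frac{4(1+\theta)}{\theta(1+\theta+n)}. $$
Apply this to each factor of
$\nu'=\bigotimes_{i\notin S}(\beta_{\lfloor n_i/2\rfloor}*\Pi_{\theta_i/2})$.
The corresponding $\xi_i$ are independent, so
$$ \Big\|\sum_{i\notin S}v_i\Delta_i^*\nu'\Big\|_1^2\le
V^2:=16\sum_{i\notin S}
\frac{v_i^2(1+\theta_i)}{\theta_i(1+\theta_i+n_i)}. $$
Now $\nu'*\nu'$ is a convolution factor of $\bigotimes_{i\notin S}\nu_i$.
Expanding the square and then using the Cauchy--Schwarz inequality,
\begin{align*}
\Big\|\Big(\sum_iv_i\Delta_i^*\Big)^2\nu\Big\|_1
&\le\Big(\sum_{i\in S}a_i|v_i|+V\Big)^2+\sum_{i\in S}a_i^2v_i^2\\
&\le(|S|+m+1)\Big(\sum_{i\in S}\frac{4v_i^2}{1+n_i}+\frac{V^2}m\Big).
\end{align*}
Finally, since $\theta_i\le\lambda_i$, Jensen's inequality gives
$$ \frac{1+\theta_i}{1+\theta_i+n_i}\le\frac1{1+n_i/(1+\lambda_i)}
\le\ep\,\frac1{1+\T_{1/(1+\lambda_i)}n_i}. $$
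The result follows on averaging over $(n_i)$.
\end{proof}

\begin{lemma} \label{lem:lin}
For $0<\alpha<1$, the quantity
$E_i(\alpha)=\ep[N_i\,\omega_i^\alpha(X_i(t))]$ is non-negative and is the same
for all $t\in[(1+\alpha)/2,1)$. Further:
\begin{enumerate}
\item If $i\in S$ and $\lambda_i\le1/72$, then
$\int_0^12(1-\alpha)E_i(\alpha)\,d\alpha\le\gamma L_i$.
\item If $i\notin S$, then
$\int_0^1E_i(\alpha)\,d\alpha\le5(1+\lambda_i)\gamma L_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof $\lambda$, $G$, $W$ and $\ell$ refer to the single coordinate
$X_i$; by Lemma \ref{lem:marg}, $W\ge0$. Equation (\ref{eq:parts}) gives
$$ p(u):=G'(1-u)-\lambda G(1-u)=u\sum_xW(x)(1-u)^x. $$
For $0\le u\le t$, Part 2 of Lemma \ref{lem:proc}, used once for $r_i$ and
twice for $b_{ii}$, shows that
$$ \ep\big[N_i(1-u/t)^{X_i(t)}\big]=(2\lambda G'-\lambda^2G-G'')(1-u)
=p'(u)+\lambda p(u). $$
With $(u,y)$ as in (\ref{eq:omega}), we have
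$\omega_i^\alpha(x)=\int_0^1e^{-yv}(1-uv/t)^xdv$. Integrating by parts in $v$,
we obtain $E_i(\alpha)=\sum_xW(x)\kappa_\alpha(x)$, where
$$ \kappa_\alpha(x)=e^{-y}(1-u)^x
+(y+\lambda u)\int_0^1ve^{-yv}(1-uv)^xdv. $$
This proves the first statement. By (\ref{eq:L}), it remains to compare
$\kappa_\alpha(x)$ with $\ell(x)$ for each $x$.

For Part 1, let $\langle\cdot\rangle$ denote the average over $\alpha$ with
density $2(1-\alpha)$. Then $q$ has density $1+3q/2\le2$ on $[0,2/3]$, with
mean $10/27$. At $x=0$,
$$ \kappa_\alpha(0)=\int_0^1e^{-yv}(1+\lambda qv)\,dv
\le1-\frac y2+\frac{y^2}6+\frac{\lambda q}2, $$
so $\langle\kappa_\alpha(0)\rangle\le1-13\lambda/27+\lambda^2/3
\le1-\lambda/6\le\gamma\ell(0)$ by (\ref{eq:ell}).

For $x\ge1$ we have $\langle(1-q)^x\rangle\le\frac{17}{18}\cdot\frac2{x+2}$.
This is an equality for $x=1$. For $x\ge2$ it follows from
$$ \int_0^1(1+3q/2)(1-q)^xdq=\frac{2x+7}{4(x+1)}\cdot\frac2{x+2}. $$
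Also $y+\lambda q\le2\lambda$ and $v\langle(1-qv)^x\rangle\le2/(x+1)$. Using
$\lambda\le1/72$ and (\ref{eq:ell}),
$$ \langle\kappa_\alpha(x)\rangle
\le\frac{17}{18}\cdot\frac2{x+2}+\frac{4\lambda}{x+1}
\le\Big(\frac{17}{18}+3\lambda\Big)\frac2{x+2}
\le\frac{2(1-\lambda)}{x+2}\le\gamma\ell(x). $$

For Part 2, $y=0$ and $u=q/(1+\lambda)$, so
$\kappa_\alpha(x)\le(1-u)^x+\lambda\min(u,1/(x+1))$. When $\alpha$ is uniform,
$q$ is uniform on $[0,2/3]$. Hence, by (\ref{eq:ell}),
\[ \int_0^1\kappa_\alpha(x)\,d\alpha
\le\frac52\min\Big(1,\frac{1+\lambda}{x+1}\Big)
\le\frac{5(1+\lambda)}{1+\lambda+x}\le5(1+\lambda)\gamma\ell(x). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S=\{i:\lambda_i<\eps_0\eps\}$, where the absolute constant
$\eps_0\le1/72$ is chosen below. Substitute Proposition \ref{prop:red} in
(\ref{eq:F2}), and bound the error terms by Lemma \ref{lem:ent}. Then apply
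Lemma \ref{lem:smooth} to the positive semidefinite matrix
$\Sigma_{ij}=M_{ij}\I(i,j\in A)$. This gives
\begin{equation} \label{eq:final}
\tv(X,Z_\lambda)\le CD(X\|Z_\lambda)+(|S|+m+1)\sum_i\Theta_i,
\end{equation}
where
$$ \Theta_i=4\int_{1/2}^1\int_{I_t}c_i(\alpha)\,
\ep\big[M_{ii}\I(r_i\le2\lambda_i)\,\omega_i^\alpha(X_i(t))\big]
\,d\alpha\,dt, $$
with $c_i(\alpha)=2$ for $i\in S$ and $c_i(\alpha)=8/(m(1-\alpha)\lambda_i)$
for $i\notin S$. By Lemma \ref{lem:stop}, the expectation is at most
$E_i(\alpha)+C\lambda_i\,\ep\,\phi_i(r_i)$.

For $i\in S$, Equation (\ref{eq:len}) and Lemma \ref{lem:lin} therefore give
$\Theta_i\le\gamma L_i+C\lambda_iD_i$. We fix $\eps_0$ small enough that this
is at most $\gamma(L_i+D_i)$.

For $i\notin S$, we also use $\int_{I_t}(1-\alpha)^{-1}d\alpha\le1$, and obtain
$$ \Theta_i\le\frac Cm\Big(\frac{1+\lambda_i}{\lambda_i}L_i+D_i\Big). $$
Since $\lambda_i\ge\eps_0\eps$, this too is at most $\gamma(L_i+D_i)$ when
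$m=C_1/\eps$ for a large absolute constant $C_1$.

By Lemma \ref{lem:ent} and (\ref{eq:gap}),
$\sum_i(L_i+D_i)\le H(Z_\lambda)-H(X)$. As each $L_i\ge0$, we also have
$D(X\|Z_\lambda)\le H(Z_\lambda)-H(X)$. Since
$|S|\le\#\{i:\lambda_i<\eps\}$, the theorem follows from (\ref{eq:final}).
\end{proof}

\section{Sharpness of the constants} \label{sec:sharp}
All our lower bounds come from replacing a small part of the Poisson vector by
a single categorical trial.

\begin{lemma} \label{lem:lower}
For every $\lambda$ and every non-empty set $S$ of coordinates,
$$ K(\lambda)\ge
\frac{\big\|(\sum_{i\in S}\Delta_i^*)^2\Pi_\lambda\big\|_1}
{2\sum_{i\in S}\ep\log\big(1+1/(1+Z_{\lambda_i})\big)}. $$
\end{lemma}
\begin{proof}
For small $\eta>0$ let $\theta=\lambda-\eta1_S$. Let $X=Z_\theta+Y$, where $Y$
is independent of $Z_\theta$, equals $e_i$ with probability $\eta$ for each
$i\in S$, and is otherwise zero. With $u=\sum_{i\in S}(z_i-1)$,
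$$ \partial^xG(z)=\theta^xe^{\sum_i\theta_i(z_i-1)}
\Big(1+\eta u+\eta\sum_{i\in S}x_i/\theta_i\Big). $$
This is log-concave, so $X\in\ULC{\lambda}$. Since
$e^{-\eta u}(1+\eta u)=1-\int_0^\eta vu^2e^{-vu}dv$, the mass function $P$ of
$X$ satisfies
$$ \Pi_\lambda-P=\int_0^\eta v\,\Big(\sum_{i\in S}\Delta_i^*\Big)^2
\Pi_{\lambda-v1_S}\,dv. $$
As $\eta\to0$, it follows that
$$ \tv(X,Z_\lambda)\sim\frac{\eta^2}4
\Big\|\Big(\sum_{i\in S}\Delta_i^*\Big)^2\Pi_\lambda\Big\|_1,\qquad
\sum_iL_i\sim\frac{\eta^2}2\sum_{i\in S}
\ep\log\Big(1+\frac1{1+Z_{\lambda_i}}\Big). $$
The same formula bounds $|P/\Pi_\lambda-1|$ by $\eta^2$ times a fixed
polynomial. So the $\chi^2$ divergence, and hence $D(X\|Z_\lambda)$, is
$O(\eta^4)$. The result follows from (\ref{eq:gap}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The upper bound in Part 1 is Theorem \ref{thm:one}, and that in Part 2 is
Theorem \ref{thm:main} with $\eps=1$. For the lower bounds, take
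$S=\{1,\ldots,d\}$ in Lemma \ref{lem:lower} and let $\lambda\to0$. The
numerator tends to the sum of the absolute values of the coefficients of
$(\sum_iz_i-d)^2$, which is $4d^2$. The denominator tends to $2d\log2$.

For Part 3, write $k=k(\lambda)$. At most $k$ of the means are smaller than
$1/(k+1)$, so the upper bound is Theorem \ref{thm:main} with $\eps=1/(k+1)$.

If $k\ge1$, choose $S$ of size $k$ with $\sum_{i\in S}\lambda_i\le1$. The
signed measure in Lemma \ref{lem:lower} has total mass zero, and gives mass
$k^2\exp(-\sum_{i\in S}\lambda_i)$ to the set where all coordinates in $S$
vanish. Its norm is therefore at least $2k^2/e$, and $K(\lambda)\ge k/e$.

If $k=0$, then $\lambda_1>1$ and we take $S=\{1\}$. Evaluate the generating
function $(z-1)^2e^{\lambda_1(z-1)}$ at a point of the unit circle with real
part $1-1/\lambda_1$. This shows that the norm is at least $2/(e\lambda_1)$.
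The denominator is at most $2\,\ep[1/(1+Z_{\lambda_1})]\le2/\lambda_1$, so
$K(\lambda)\ge1/e$. In both cases $K(\lambda)\ge(1+k)/(2e)$.
\end{proof}

\end{document}
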